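\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def \DD {\mathcal D}
\def \D {\Delta}
\def \U {\mathcal U}
\def \CC {\mathcal C}
\def \MM {\mathcal M}
\def \EE {\mathcal E}
\def \GG {\mathbf G}
\def \l {\langle}
\def \r {\rangle}
\def \HH {\operatorname{H}}
\def \dcl {\operatorname{dcl}}
\def \tp {\operatorname{tp}}
\def \alg {\operatorname{alg}}
\def \Aut {\operatorname{Aut}}
\def \Lie {\operatorname{Lie}}
\def \tr {\operatorname{tr}}
\def \ord {\operatorname{ord}}
\def \DCF {\operatorname{DCF}}

\title{Eliminating D-torsors in differential Galois theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

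\begin{document}

\begin{abstract}
Le\'on S\'anchez and Meretzky proved that every regular generalized strongly normal extension comes from a parameterized D-torsor. We remove the regularity assumption, and then study when the torsor can be replaced by a log-differential equation on a D-group, possibly larger than the Galois group. For regular extensions of finite transcendence degree this is always possible, over any base field. Without regularity (and with, say, algebraically closed constants) it is possible exactly when the Galois group modulo its centre is a linear algebraic group over the constants.

In infinite transcendence degree the torsors cannot be eliminated. Using the heat equation, we construct a regular generalized strongly normal extension of an algebraically closed field that comes from no log-differential equation on any parameterized D-group.
\end{abstract}

\maketitle

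\tableofcontents

\section{Introduction}

A Picard-Vessiot extension is the function field of a torsor for its Galois group, and this torsor can be nontrivial \cite{JuanLedet}. Yet the torsor is never needed to write down an equation. The Galois group lies in some $GL_n$, the torsor becomes trivial there by Hilbert's Theorem~90, and the extension is generated by a solution of $\delta Y=AY$. This paper examines how much of that picture survives for generalized strongly normal extensions.

We work in a saturated model $(\U,\Pi)$ of $\DCF_{0,m}$, with constants $\CC=\U^\Pi$, over a small differential subfield $K$. Let $X$ be a $K$-definable set. Following \cite{LSP}, a finitely generated differential extension $L/K$ is \emph{$X$-strongly normal} if
$$\sigma(L)\subseteq L\l X\r \ \text{ for all }\sigma\in\Aut(\U/K), \qquad\text{and}\qquad L\cap K\l X\r=K.$$
It is \emph{generalized strongly normal} if this holds for some $X$. Kolchin's strongly normal extensions \cite{Kolchin1} are the case $X=\CC$, and Landesman's \cite{Landesman} are the case $X=\U^\DD$ with $\emptyset\neq\DD\subseteq\Pi$.

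The equations of the theory depend on a partition $\Pi=\DD\cup\D$ with $\DD\neq\emptyset$. A parameterized D-group, or \emph{$\DD/\D$-group}, is a $\D$-algebraic group $G$ with an integrable homomorphic section $t$ of its prolongation $\tau_{\DD/\D}G$. When $\D=\emptyset$ it is called an \emph{algebraic D-group}. A \emph{$\DD/\D$-torsor} $(V,s)\circlearrowright(G,t)$ is a right $\D$-algebraic torsor with a compatible integrable section. We write $V^\#$ for the solution set of $\nabla_\DD(x)=s(x)$, and similarly $G^\#$. One says that $L/K$ is a \emph{Galois extension for $(V,s)$} if $L=K\l a\r$ with $a\in V^\#$ and $L\cap K\l G^\#\r=K$. The case $V=G$, $s=\alpha\cdot t$, with $\alpha$ a $K$-point of $\tau_{\DD/\D}G$ above the identity, gives the \emph{Galois extensions for log-differential equations}
$$\nabla_\DD(x)=\alpha\cdot t(x)$$
on $(G,t)$. Finally, $\D$ \emph{bounds} the $\Pi$-type of $L/K$ if $L$ is finitely generated over $K$ as a $\D$-field. It \emph{witnesses} the $\Pi$-type if in addition $|\D|$ equals that type, which is the degree of the Kolchin polynomial of a generator.

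Log-differential equations were known to suffice under assumptions on the base field.

\begin{theorem}\label{thm:old}
A generalized strongly normal extension $L/K$ is the Galois extension for a log-differential equation in each of the following cases.
\begin{enumerate}
\item[a)] \cite[Chapter VI]{Kolchin1} It is strongly normal, with connected Galois group $G(\CC)$, and $\HH^1(K,G)$ is trivial.
\item[b)] \cite[Proposition 3.4]{Pillay1}, \cite[Remark 3.8]{Pillay2} It has finite transcendence degree and $K$ is algebraically closed.
\item[c)] \cite[Theorem 5.11]{LS} Some $\D\subsetneq\Pi$ bounds its $\Pi$-type and $K$ is $\D$-closed.
\end{enumerate}
\end{theorem}

For an arbitrary base field, the best result we know is the main theorem of Le\'on S\'anchez and Meretzky, which extends Kolchin's theorem on $V$-primitives. (The sequel \cite{Me} concerns a different question, that of counting Galois extensions.)

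\begin{theorem}\cite[Theorem 5.1(2)]{LSM}\label{thm:LSM}
Suppose $L/K$ is generalized strongly normal and regular. Up to a $GL_m(\mathbb Q)$-transformation of $\Pi$, it is the Galois extension for a $\DD/\D$-torsor $(V,s)\circlearrowright(G,t)$, where $\D$ witnesses the $\Pi$-type and $G^\#$ is the Galois group. It comes from a log-differential equation on $(G,t)$ exactly when the class of $V$ in $\HH^1_\D(K,G)$ is trivial.
\end{theorem}

This theorem does not cover disconnected Galois groups. Its criterion also concerns only equations on the Galois group itself. The examples given in \cite[Remark 1.1]{LSM} to show that torsors are needed are Picard-Vessiot extensions, so they do come from log-differential equations, on $GL_n$. Thus Theorem~\ref{thm:LSM} leaves open whether D-torsors produce any extensions that log-differential equations do not. Our main result contains Theorem~\ref{thm:LSM} and addresses both points.

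Call a definable group \emph{$\CC$-linear} if it is definably isomorphic, over some parameters, to an algebraic subgroup of some $GL_n(\CC)$. Call it \emph{finite-dimensional} if its $\Pi$-type is zero.

\begin{theorem}[{\bf Main result}]\label{thm:main}
Let $L/K$ be any generalized strongly normal extension, with Galois group $H$.
\begin{enumerate}
\item Let $\Pi=\DD\cup\D$ be a partition with $\DD\ne\emptyset$. Then $L/K$ is the Galois extension for a $\DD/\D$-torsor $(V,s)\circlearrowright(G,t)$ over $K$ if and only if $\D$ bounds its $\Pi$-type. After a $GL_m(\mathbb Q)$-transformation of $\Pi$ there is such a partition with $\D$ witnessing the $\Pi$-type.

The torsor can be chosen so that $G^\#\cong H$ and $L$ is the $\Pi$-function field of $V^\#$. For this choice, $L/K$ is the Galois extension for a log-differential equation on $(G,t)$ if and only if $V(K)\neq\emptyset$.

\item If $L/K$ is regular and this torsor has a point in $K^{\alg}$, then $L/K$ is the Galois extension for a log-differential equation on some connected $\DD/\D$-group over $K$. This applies, with $\D=\emptyset$, to every regular $L/K$ of finite transcendence degree.

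\item Suppose $L/K$ has finite transcendence degree and
\begin{equation}\label{star}
L\cap K\l H,\CC\r=K.
\end{equation}
Then the following are equivalent, and the D-group in \textup{(a)} can be taken connected.
\begin{enumerate}
\item $L/K$ is the Galois extension, with Galois group $H$, for a log-differential equation on some algebraic D-group over $K$.
\item $H$ definably embeds in a connected finite-dimensional definable group.
\item $H/Z(H)$ is $\CC$-linear.
\end{enumerate}

\item If $L/K$ is regular and $\U^\DD$-strongly normal, then it is the Galois extension for a log-differential equation, with respect to $\DD$, on a connected algebraic group over $K^\DD$ with its zero section.
\end{enumerate}
\end{theorem}

Condition \eqref{star} is automatic if $K^\Pi$ is algebraically closed, if $L/K$ is regular, or if $X=\CC$ (Lemma~\ref{lem:constants}). For regular extensions, part (2) removes the hypothesis on $K$ from Theorem~\ref{thm:old}b), and part (4) removes the cohomological hypothesis from Theorem~\ref{thm:old}a). In Kolchin's language, every regular strongly normal extension is $G'$-primitive for some connected $G'$.

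In the opposite direction, neither regularity nor finite transcendence degree can be dropped from the last sentence of part (2).

\begin{theorem}\label{thm:sharp} \
\begin{enumerate}
\item There is a strongly normal extension of $\mathbb C(x)$ of transcendence degree one that is not the Galois extension for a log-differential equation on any algebraic D-group.
\item For every $m\geq2$ there are an algebraically closed $K$ and a generalized strongly normal extension $L/K$ that is not the Galois extension for a log-differential equation on any $\DD/\D$-group over $K$. Here $\DD\cup\D$ may be any partition, with $\DD\neq\emptyset$, of any basis of the $K^\Pi$-span of $\Pi$.
\end{enumerate}
\end{theorem}

We do not obtain an analogue of the criterion in Theorem~\ref{thm:main}(3) for infinite transcendence degree.

Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:torsors} constructs D-torsors without connectedness assumptions. The two principal arguments are an embedding theorem for algebraic D-groups in Section~\ref{sec:embedding} and the construction for Theorem~\ref{thm:sharp}(2) in Section~\ref{sec:heat}. The proofs are assembled in Section~\ref{sec:main}.

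\section{Model-theoretic preliminaries}\label{sec:prelim}

Definability refers to $(\U,\Pi)$ unless we say otherwise, and we use elimination of imaginaries freely. Torsors are right torsors, and $\HH^i(K,-)$ is ordinary Galois cohomology.

\begin{fact}[{\cite[Lemma 2.2 and Theorem 2.3]{LSP}, \cite[Fact 2.2]{LSM}}]\label{fact:torsor}
Let $L=K\l b\r$, let $Q$ be the set of realizations of $\tp(b/K)$, and let $X$ be $K$-definable.
\begin{enumerate}
\item $L\cap K\l X\r=K$ if and only if all elements of $Q$ have the same type over $K\cup X$.
\item If $L/K$ is $X$-strongly normal, then $\tp(b/K)$ is isolated, and $Q$ is a $K$-definable torsor for a $K$-definable group $H\subseteq\dcl(K,X)$, the Galois group. The group $H$ is connected if and only if $L/K$ is regular.
\end{enumerate}
\end{fact}

Whenever $L/K$ is generalized strongly normal, the letters $b$, $Q$ and $H$ have this meaning.

\begin{remark}
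Two points about the definitions need care. In both examples the derivations are trivial.
\begin{enumerate}
\item In \cite{LSM} the condition $L\cap K\l X\r=K$ is sometimes written as $X(L)=X(K)$. The latter is weaker, as $L/K=\mathbb Q(\sqrt2)/\mathbb Q$ and $X=\mu_8$ show. We always use the former, which is what Fact~\ref{fact:torsor} requires.
\item The Galois group can depend on $X$. For $\mathbb Q(\sqrt[4]2)/\mathbb Q$ it is cyclic if $X=\{\pm\sqrt{-1}\}$ and noncyclic if $X=\{\pm\sqrt{-2}\}$. In Theorem~\ref{thm:main}(3a), ``with Galois group $H$'' means that the Galois group relative to the $\#$-points of the D-group is definably isomorphic to $H$. Theorem~\ref{thm:sharp} carries no such restriction.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:constants}
Let $L/K$ be $X$-strongly normal with Galois group $H$.
\begin{enumerate}
\item If $K^\Pi$ is algebraically closed, or $X=\CC$, then \eqref{star} holds.
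\item If $L/K$ is regular, then $L\cap K^{\alg}\l H,\CC\r=K$.
\item Suppose $H(M)=H(K)$ for some differentially closed $M\supseteq L$. If $Y$ is $K$-definable and $L\cap K\l Y\r=K$, then $L\cap K\l H,Y\r=K$.
\end{enumerate}
\end{lemma}

\begin{proof}
A differentially closed $M\supseteq K$ is an elementary substructure of $\U$. Hence $M\cap K\l Y\r=K\l Y(M)\r$ for every $K$-definable $Y$, and (3) follows.

Since $\tp(b/K)$ is isolated, $L$ lies in a differential closure $M$ of $K$, and $\CC(M)=(K^\Pi)^{\alg}$. This gives (1) when $K^\Pi$ is algebraically closed. The case $X=\CC$ is immediate.

For (2), an element $x$ of the intersection lies in $K^{\alg}\l H(M)\r$, so it is algebraic over $K\l H\r$. All conjugates of $x$ over $K$ have the same type over $K\cup H$, so there are only finitely many. Thus $x\in L\cap K^{\alg}=K$.
\end{proof}

We use the following for $\Pi$ and for its subsets.

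\begin{fact}\label{fact:groups} \
\begin{enumerate}
\item \cite{Pillay3} Definable subgroups of differential algebraic groups are closed. Definable homomorphisms, and definable equivariant maps of torsors, are morphisms.
\item \cite[Corollary 4.2]{Pillay3}, \cite[Fact 4.1]{LSM} A connected $K$-definable group embeds $K$-definably in a connected algebraic group over $K$.
\item \cite[\S VII.3]{Kolchin2} A $K$-definable torsor for an algebraic group over $K$ is $K$-definably isomorphic to an algebraic torsor over $K$.
\end{enumerate}
\end{fact}

The Kaloujnine-Krasner wreath product embedding handles disconnected groups.

\begin{lemma}\label{lem:embed}
Let $Q$ be a $K$-definable torsor for a $K$-definable group $H$. There are an algebraic group $\GG$ and an algebraic $\GG$-torsor $\mathbf V$, both over $K$, with compatible $K$-definable embeddings $H\to\GG$ and $Q\to\mathbf V$.
\end{lemma}

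\begin{proof}
Embed $H^0$ in an algebraic group $\GG_0$ over $K$, and let $Y=H\times^{H^0}\GG_0$ be the contracted product. The group $\GG_0$ acts freely on $Y$ with $n=[H:H^0]$ orbits. Let $\GG$ be the $K$-definable group of $\GG_0$-equivariant permutations of $Y$.

By Fact~\ref{fact:groups}(3) each orbit has a $K^{\alg}$-point. A choice of such points identifies $\GG$ with $\GG_0\wr S_n$, and two choices differ by an inner automorphism. Galois descent therefore makes $\GG$ an algebraic group over $K$. Left multiplication embeds $H$ in $\GG$. Finally $\mathbf V=Q\times^H\GG$ is algebraic by Fact~\ref{fact:groups}(3).
\end{proof}

\section{Parameterized D-torsors for disconnected groups}\label{sec:torsors}

Fix a partition $\Pi=\DD\cup\D$ with $\DD=\{D_1,\dots,D_r\}$ nonempty. Write $\tau=\tau_{\DD/\D}$ and $\nabla(x)=(x,D_1x,\dots,D_rx)$. By \cite[\S3]{LS}, $\tau$ is a product-preserving functor on $\D$-varieties over $K$, and $\nabla:V\to\tau V$ is natural. On algebraic varieties $\tau$ is the usual prolongation with respect to $\DD$.

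A \emph{$\DD/\D$-variety} is a $\D$-variety $V$ with a $\D$-section $s=(\mathrm{id},s_1,\dots,s_r)$ of $\tau V$ that is integrable. Integrability means that the two expressions for $D_iD_jx$ obtained by differentiating $D_ix=s_i(x)$ and $D_jx=s_j(x)$ agree on $V$. For a $\DD/\D$-torsor one also requires $s(vg)=s(v)\cdot t(g)$. Note that
\begin{equation}\label{eq:sharpfield}
K\l a\r_\Pi=K\l a\r_\D\qquad\text{for all }a\in V^\#.
\end{equation}

\begin{fact}[{\cite[Proposition 3.10]{LS}, \cite[Fact 3.2]{LSM}}]\label{fact:sharp}
For a $\DD/\D$-variety $(V,s)$, the set $V^\#$ is $\D$-dense in $V$, and it is irreducible if $V$ is. Taking $\#$-points and taking $\D$-closures are inverse bijections between the D-subvarieties of $V$ and the $\Pi$-closed subsets of $V^\#$.
\end{fact}

It follows that $(G^0)^\#=(G^\#)^0$ for a $\DD/\D$-group $G$, and that a definable subgroup of $G^\#$ which is $\D$-dense in $G$ equals $G^\#$. In particular, a surjective homomorphism of $\DD/\D$-groups is surjective on $\#$-points.

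\begin{lemma}\label{lem:graph}
Let $G_1$ and $G_2$ be $\D$-groups over $K$.
\begin{enumerate}
\item Let $\Sigma_0\leq G_1\times G_2$ be connected and $K$-definable, with generic point $(g_1,g_2)$ over $K$. If $g_2\in K\l g_1\r_\D$, then the $\D$-closure $\Sigma$ of $\Sigma_0$ projects injectively to $G_1$.
\item If $G_1$ is a $\DD/\D$-group over $K$, then every $K$-definable homomorphism $G_1^\#\to G_2$ extends to a $\D$-homomorphism $G_1\to G_2$ over $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\Sigma$ is irreducible, with $\D$-generic point $(g_1,g_2)$. So on some nonempty $\D$-open $O\subseteq\Sigma$ the second coordinate is a function of the first. If $(1,y)\in\Sigma$, then $O$ meets $O\cdot(1,y)$, which forces $y=1$.

(2) The $\D$-closure of the graph is a $\D$-group over $K$ projecting onto $G_1$. Its part above $G_1^0$ is the closure of the graph above the connected group $(G_1^0)^\#$. By \eqref{eq:sharpfield} and (1), the projection has trivial kernel. So the closure is again the graph of a homomorphism.
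\end{proof}

For connected groups the next proposition is \cite[Theorem 4.6]{LS} and \cite[Theorem 3.3]{LSM}. The use of successive prolongations goes back to Buium \cite{Buium}.

\begin{proposition}\label{prop:Dtorsor}
Let $Q$ be a $K$-definable torsor for a $K$-definable group $H$. Suppose $K\l h\r$ is finitely $\D$-generated over $K$ for $h$ generic in $H^0$. Then there is a $\DD/\D$-torsor $(V,s)\circlearrowright(G,t)$ over $K$ such that $(V^\#,G^\#)$ is $K$-definably isomorphic to $(Q,H)$.
\end{proposition}

\begin{proof}
Take $H\leq\GG$ and $Q\subseteq\mathbf V$ as in Lemma~\ref{lem:embed}. Let $G_n$ and $V_n$ be the $\D$-closures of $\nabla^nH$ in $\tau^n\GG$ and of $\nabla^nQ$ in $\tau^n\mathbf V$. They are $\Aut(\U/K)$-invariant, hence defined over $K$. Since $V_n=\nabla^n(q)\,G_n$ for any $q\in Q$, the set $V_n$ is a torsor for the $\D$-group $G_n$. We have $G_{n+1}\subseteq\tau G_n$ and $V_{n+1}\subseteq\tau V_n$. The projection $G_{n+1}\to G_n$ is onto, as its image is closed and dense.

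The number of components of $G_n$ is nondecreasing in $n$ and at most $[H:H^0]$. So for large $n$ the kernel of $G_{n+1}\to G_n$ lies in $G_{n+1}^0$, which is the closure of $\nabla^{n+1}H^0$. For large $n$ we also have $K\l h\r=K\l\nabla^nh\r_\D$. Lemma~\ref{lem:graph}(1), applied to $\{(\nabla^nx,\nabla^{n+1}x):x\in H^0\}$, then shows that the kernel is trivial.

Fix such an $n$ and put $G=G_n$, $V=V_n$. The projections $G_{n+1}\to G$ and $V_{n+1}\to V$ are bijective. Their inverses are $\D$-sections $t:G\to\tau G$ and $s:V\to\tau V$ over $K$. The section $t$ is a homomorphism, and $s(vg)=s(v)\cdot t(g)$. Both sections agree with $\nabla$ on the dense subsets $\nabla^nH$ and $\nabla^nQ$. The integrability identities hold on these subsets because the $D_i$ commute, and so they hold everywhere.

The definable subgroup $\nabla^nH$ of $G^\#$ is $\D$-dense in $G$, so it equals $G^\#$. The $G^\#$-torsor $V^\#$ contains $\nabla^nQ$, so it equals $\nabla^nQ$.
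\end{proof}

Next we translate log-differential equations into equivariant maps. This is a form of the usual $G$-primitive argument; compare \cite[Theorem 2.8]{LSM}.

\begin{lemma}\label{lem:log}
Let $L/K$ be generalized strongly normal, and let $(G',t')$ be a $\DD/\D$-group over $K$ with $L\cap K\l H,G'^\#\r=K$. The following are equivalent.
\begin{enumerate}
\item[(i)] $L/K$ is the Galois extension for a log-differential equation on $(G',t')$.
\item[(ii)] There are a $K$-definable embedding $\iota:H\to G'^\#$ and a $K$-definable map $f:Q\to G'$ with $f(qh)=f(q)\iota(h)$ for all $q\in Q$ and $h\in H$.
\end{enumerate}
In this case the Galois group relative to $G'^\#$ is $\iota(H)$.
\end{lemma}

\begin{proof}
The fibres of $\ell(x)=\nabla(x)\cdot t'(x)^{-1}$ are the left cosets of $G'^\#$.

Assume (ii) and put $a=f(b)$. As $f$ is injective, $L=K\l a\r$. The conjugates of $a$ over $K$ form the set $a\,\iota(H)$. So $\ell(a)$ is a $K$-point, which gives (i) and the last assertion.

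Assume (i), with $L=K\l a\r$ and $\ell(a)$ a $K$-point. Write $a=f(b)$ with $f$ a $K$-definable injection on $Q$. Then $\ell\circ f$ is constant, so $\iota(h):=f(b)^{-1}f(bh)$ lies in $G'^\#$. The equation $f(xh)=f(x)\iota(h)$ belongs to $\tp(b/K\cup H\cup G'^\#)$. By Fact~\ref{fact:torsor}(1) it holds for all $x\in Q$. Hence $\iota$ is a $K$-definable injective homomorphism.
\end{proof}

Our first way of enlarging the group is Weil restriction. The same device is used to make torsors of abelian varieties ``visible'' \cite{AS}.

\begin{proposition}\label{prop:weil}
Let $L/K$ be regular and generalized strongly normal. Suppose $(Q,H)=(V^\#,G^\#)$ for a $\DD/\D$-torsor over $K$ with $V(K^{\alg})\neq\emptyset$. Then $L/K$ is the Galois extension for a log-differential equation on a connected $\DD/\D$-group over $K$.
\end{proposition}

\begin{proof}
Let $O\subseteq V(K^{\alg})$ be a Galois orbit, and let $G'=G^O$ be the group of functions $O\to G$, with the coordinatewise section. It is connected because $G$ is. If $G$ lies in an algebraic group $\GG$ over $K$, then $G'$ is a Galois-invariant $\D$-subgroup of the Weil restriction $\GG^O$, and its section is also invariant. So $G'$ is a $\DD/\D$-group over $K$.

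We have $G'^\#=H^O\subseteq\dcl(K^{\alg},H)$. By Lemma~\ref{lem:constants}(2), $L\cap K\l H,G'^\#\r=K$. Define $f:Q\to G'$ by $v\cdot f(q)(v)=q$ for $v\in O$, and let $\iota$ be the diagonal embedding. Now apply Lemma~\ref{lem:log}.
\end{proof}

This proof breaks down without regularity, since $K(O)$ may meet $L$ in more than $K$. It also does not give a group over the constants. The construction of the next section uses no extension of the base field.

\section{Trivializing a torsor in a larger D-group}\label{sec:embedding}

In this section $\D=\emptyset$, and ``D-group'' means algebraic D-group. A D-group structure amounts to an extension of $\Pi$ to commuting derivations of the structure sheaf, compatible with the group law. We recall some standard facts \cite{Buium,KP}.

\begin{fact}\label{fact:Dgroups} \
\begin{enumerate}
\item D-groups over $K$ admit kernels, fibre products, and quotients by normal D-subgroups.
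\item The subgroups $G^0$, $Z(G)$ and $[G,G]$ of a D-group $G$ are D-subgroups, and $Z(G)^\#=Z(G^\#)$.
\item If $G$ is connected, then $G^\#/Z(G^\#)$ is $\CC$-linear.
\end{enumerate}
\end{fact}

The reason for (3) is that the adjoint representation has kernel $Z(G)$, and $G^\#$ preserves the $\CC$-form of $\Lie(G)$ given by the horizontal vectors.

\begin{definition}
A D-group $G$ over $K$ is \emph{locally finite} if it is affine and $K[G]$ is a union of finite-dimensional $\Pi$-stable $K$-subspaces.
\end{definition}

This notion is studied in \cite{Buium}. An affine D-group need not be locally finite: consider $\mathbb G_m\times\mathbb G_a$ with $\delta x=xy$ and $\delta y=0$.

\begin{lemma}\label{lem:locfin}
Let $\Gamma$ be a D-group over $K$.
\begin{enumerate}
\item $\Gamma$ is locally finite if and only if $\Gamma^\#$ is $\CC$-linear.
\item Let $\Gamma_1\to\Gamma$ be a surjective homomorphism of algebraic groups over $K$ with finite kernel. The D-group structure lifts uniquely to $\Gamma_1$, and $\Gamma_1^\#$ is the full preimage of $\Gamma^\#$. If $\Gamma$ is locally finite, so is $\Gamma_1$.
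\end{enumerate}
\end{lemma}

\begin{proof}
(1) Local finiteness can be tested after base change to $\U$, where every finite-dimensional module with commuting derivations has a horizontal basis. So it is equivalent to $\U[\Gamma]=\U\otimes_\CC\U[\Gamma]^\Pi$ with $\Gamma$ affine. This says that $\Gamma$ is isomorphic over $\U$ to an affine algebraic group over $\CC$ with its zero section. By Lemma~\ref{lem:graph}(2) and the density of $\#$-points, that is equivalent to $\Gamma^\#$ being $\CC$-linear.

(2) The map is \'etale, so $\tau\Gamma_1=\Gamma_1\times_\Gamma\tau\Gamma$. This gives the first two assertions. Suppose $\Gamma$ is locally finite. Over $\U$ it descends to $\CC$, with the zero section. In characteristic zero, finite \'etale covers are unchanged by an extension of algebraically closed base fields \cite[Exp.~XIII, 4.6]{SGA1}. So the cover $\Gamma_1$ descends to $\CC$ too. By uniqueness its section is the zero section, and it is locally finite.
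\end{proof}

\begin{theorem}\label{thm:embedding}
Let $(G,t)$ be a D-group over $K$ with $G/Z(G)$ locally finite, and let $\xi\in\HH^1(K,G)$. There are a connected D-group $G'$ and an embedding of D-groups $j:G\to G'$, both over $K$, such that
$$j_*\xi\ \text{ is trivial}\qquad\text{and}\qquad G'^\#\subseteq\dcl(K,G^\#,\CC).$$
If $G$ is defined over $K^\Pi$ and $t$ is the zero section, then $G'$ and $j$ can be taken over $K^\Pi$, with the zero section on $G'$.
\end{theorem}

\begin{proof}
Put $Z=Z(G)^0$ and $\Gamma=G/Z$. By Lemma~\ref{lem:locfin}(2), $\Gamma$ is locally finite. In Steps 1--3 we construct a locally finite central extension $F$ of $\Gamma$, and an algebraic homomorphism $\psi:F\to G$ over $\Gamma$ such that $\xi$ comes from $F$. The map $\psi$ need not respect the D-structures. Step 4 gets around this with a fibre product, in the manner of Hall's theory of isoclinism \cite{Hall}.

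\medskip
\noindent\emph{Step 1: reduction of the structure group.}
Let $Z_u$ be the largest vector subgroup of $Z$. Then $A=Z/Z_u$ is a semiabelian variety, central in $\bar G=G/Z_u$. We claim that some $K$-homomorphism $\bar G\to A$ restricts on $A$ to multiplication by a positive integer.

Let $N$ be the largest connected affine subgroup of $\bar G^0$. By Chevalley's theorem, $\bar G^0/NA$ is an abelian variety. It is also a quotient of the affine group $\Gamma^0$, so $\bar G^0=NA$. The torus $T=(N\cap A)^0$ is central in $N$, and hence maps with finite kernel to the largest torus quotient of $N$. Tori over $K$ are semisimple up to isogeny, so there is a $K$-homomorphism $\nu:N\to T$ that restricts on $T$ to multiplication $[n]$ by some $n\geq1$. After multiplying $\nu$ and $n$ by the index of $T$ in $N\cap A$, the maps $\nu$ and $[n]$ agree on $N\cap A$. They then glue to a homomorphism $\lambda_0:\bar G^0\to A$ with $\lambda_0|_A=[n]$.

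Choose representatives $x_1,\dots,x_e\in\bar G(K^{\alg})$ for the cosets of $\bar G^0$. For $g\in \bar G$, define $g(i)$ by $gx_i\in x_{g(i)}\bar G^0$. The transfer
$$g\mapsto\sum_{i}\lambda_0\big(x_{g(i)}^{-1}\,g\,x_i\big)$$
is an algebraic homomorphism $\bar G\to A$. It does not depend on the representatives, so it is defined over $K$. On $A$ it is $[en]$. This proves the claim.

Let $\lambda:G\to A$ be the resulting map. As $\HH^1(K,A)$ is a torsion group, we may replace $\lambda$ by a positive multiple and assume $\lambda_*\xi=0$. Put $G_1=\ker\lambda$. Then $G=G_1Z$, the group $G_1$ contains $[G,G]$, and $Z_u$ has finite index in $G_1\cap Z$. Moreover, $\xi$ comes from $\HH^1(K,G_1)$.

\medskip
\noindent\emph{Step 2: a finite cover of $\Gamma$.}
The group $\Gamma_1=G_1/Z_u$ maps onto $\Gamma$ with finite central kernel, of order $n_1$ say. By Lemma~\ref{lem:locfin}(2) it is a locally finite D-group. We claim that
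\begin{equation}\label{eq:gamma1}
\Gamma_1^\#\subseteq\dcl(K,G^\#).
\end{equation}
The $n_1$-th power map of $\Gamma_1$ factors through $\Gamma$, and $\Gamma^\#$ is the image of $G^\#$. So $x^{n_1}\in\dcl(K,G^\#)$ for all $x\in\Gamma_1^\#$. The group $(\Gamma_1^0)^\#$ is isomorphic to a connected algebraic group over $\CC$. Its $n_1$-th power map is dominant, so each element is a product of two $n_1$-th powers. Hence $(\Gamma_1^0)^\#\subseteq\dcl(K,G^\#)$.

The image in $\Gamma_1$ of a point of $G_1\cap G^\#$ is a $\#$-point. It therefore remains to show that every component $Y$ of $G_1$ meets $G^\#$. The image of $Y$ is a component of the commutative group $G_1/[G,G]$. The identity component of that group is divisible, so the image of $Y$ contains a torsion point $y$. In the commutative D-group $G/[G,G]$, the map $x\mapsto\nabla(x)\cdot t(x)^{-1}$ is a homomorphism to a vector group, so $y$ is a $\#$-point. The fibre of $G$ above $y$ is thus a D-subvariety contained in $G_1$. It meets $Y$ in a nonempty open subset, which contains a $\#$-point by Fact~\ref{fact:sharp}. This proves \eqref{eq:gamma1}.

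\medskip
\noindent\emph{Step 3: the group $F$.}
The map $G_1\to\Gamma_1$ is a torsor under $Z_u\cong\mathbb G_a^d$ over an affine variety, so it has a regular section over $K$. Thus $G_1=\Gamma_1\times\mathbb G_a^d$, with group law
$$(x,u)(y,v)=(xy,\,u+v+c(x,y))$$
for normalized $2$-cocycles $c_1,\dots,c_d\in K[\Gamma_1\times\Gamma_1]$. The normalized cocycles form a $\Pi$-stable subspace, because the group operations of $\Gamma_1$ respect the derivations. Let $S$ be the $K$-span of all derivatives of the $c_i$. It is finite-dimensional, since $\Gamma_1$ is locally finite.

Evaluation gives a cocycle $\mathrm{ev}:\Gamma_1\times\Gamma_1\to S^*$ with values in the dual vector group. Let $F=\Gamma_1\times S^*$ be the central extension it defines. The derivations act on $K[F]=K[\Gamma_1]\otimes\operatorname{Sym}(S)$. They commute with the comultiplication, which sends $\varphi\in S$ to $\varphi\otimes1+1\otimes \varphi+\varphi(x,y)$. So $F$ is a locally finite D-group, and $F\to\Gamma$ is a surjective homomorphism of D-groups.

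Its kernel $Z_F$ is central. Indeed, for $f\in F$ the map $z\mapsto[z,f]$ is a homomorphism from the finite group $Z_F/S^*$ to the torsion-free group $S^*$.

Define $\psi:F\to G_1$ by $\psi(x,u)=(x,u(c_1),\dots,u(c_d))$. This is a homomorphism of algebraic groups over $\Gamma_1$. The map $\HH^1(K,F)\to\HH^1(K,\Gamma_1)$ is surjective because $\HH^2(K,\mathbb G_a)=0$. The map $\HH^1(K,G_1)\to\HH^1(K,\Gamma_1)$ is injective because $Z_u$ is central and $\HH^1(K,\mathbb G_a)=0$. Hence $\xi=\psi_*\zeta$ for some $\zeta\in\HH^1(K,F)$.

The set $(S^*)^\#$ is a $\CC$-form of $S^*$. It contains $\mathrm{ev}(x,y)$ for all $x,y\in\Gamma_1^\#$. By density these vectors span $S^*$ over $\U$, so they span $(S^*)^\#$ over $\CC$. With \eqref{eq:gamma1} this gives
\begin{equation}\label{eq:F}
F^\#=\Gamma_1^\#\times(S^*)^\#\subseteq\dcl(K,G^\#,\CC).
\end{equation}

\medskip
\noindent\emph{Step 4: the group $G'$.}
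Choose a finite-dimensional subcoalgebra of $K[F]$ that generates it as an algebra. The span of all its derivatives is again a finite-dimensional subcoalgebra. Let $B$ be the dual algebra of this span. The unit group $B^\times$ is a connected D-group, and evaluation embeds $F$ as a D-subgroup of $B^\times$ that spans $B$. In particular $Z_F$ is central in $B^\times$. As in Step 3, $B^\#$ is the $\CC$-span of $F^\#$.

Form the D-group $P=G\times_\Gamma F$. The algebraic homomorphism $\gamma(f)=(\psi(f),f)$ gives $P=\gamma(F)\times Z$ as algebraic groups. Let $F_1$ be the intersection of the kernels of all $K$-homomorphisms $F\to\mathbb G_a$. These homomorphisms form a $\Pi$-stable subspace of $K[F]$. So $F_1$ is a normal D-subgroup, and $F/F_1$ is a vector group.

We claim that $\gamma(F_1)$ is a D-subgroup of $P$. Let $t_F$ be the section of $F$. The homomorphisms $\tau\psi\circ t_F$ and $t\circ\psi$ from $F$ to $\tau G$ have the same projections to $G$ and to $\tau\Gamma$. They therefore differ by a map into the fibre of $\tau Z$ above the identity. This fibre is a vector group, central in $\tau G$. So the difference is a homomorphism into a vector group, and it vanishes on $F_1$. Thus $\psi|_{F_1}$ respects the D-structures, which proves the claim.

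Consequently $J=P/\gamma(F_1)$ is a D-group. As an algebraic group it is $(F/F_1)\times Z$, so it is connected and commutative. The projections $P\to F\leq B^\times$ and $P\to J$ give a homomorphism of D-groups
$$P\longrightarrow B^\times\times J.$$
It is injective, since the kernel $Z$ of $P\to F$ injects into $J$. The kernel of $P\to G$ is $1\times Z_F$, and its image $Z'$ in $B^\times\times J$ is a central D-subgroup. We obtain an embedding of D-groups
$$j:\ G=P/(1\times Z_F)\longrightarrow G':=(B^\times\times J)/Z',$$
and $G'$ is connected.

\medskip
\noindent\emph{Step 5: conclusion.}
The homomorphism $j\circ\psi$ is induced by $\gamma$, so it factors through $B^\times\times(F/F_1)$. This group has trivial $\HH^1$, by Hilbert's Theorem 90 for finite-dimensional algebras and for vector groups \cite[Chapter X, \S1]{Serre}. Hence $j_*\xi=(j\psi)_*\zeta$ is trivial.

The group $G'^\#$ is the image of $(B^\times)^\#\times J^\#$, and $J^\#$ is the image of $P^\#\subseteq G^\#\times F^\#$. By \eqref{eq:F}, $G'^\#\subseteq\dcl(K,G^\#,\CC)$.

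Finally, $\xi$ entered the construction of $G'$ only through the choice of an integer in Step 1. If $G$ is defined over $K^\Pi$ with the zero section, we can therefore carry out the construction over $K^\Pi$. All sections that occur are then zero sections.
\end{proof}

\section{An extension attached to the heat equation}\label{sec:heat}

Let $m\geq2$ and write $\Pi=\{\partial_0,\dots,\partial_{m-1}\}$. Put
$$\square=\partial_0-\sum_{i\geq1}\partial_i^2,\qquad W=\{w\in\U:\square w=0\},\qquad H=W^2\rtimes SL_2(\CC).$$
For $m=2$ the group $W$ was studied by S\"uer \cite{Suer} and by Cassidy and Singer \cite{CS}, and Lemma~\ref{lem:W} is known from their work. The idea of this section is as follows. To trivialize a torsor for $SL_2(\CC)$ when $\D\neq\emptyset$, one would enlarge this group to $SL_2(\U^\DD)$. Its action on $W^2$ prevents any enlargement of that kind.

\begin{fact}\label{fact:linear} \
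\begin{enumerate}
\item \cite{Cassidy} A definable subgroup $P\leq\U^n$ is defined by homogeneous linear differential equations. Every definable homomorphism $P\to\U$ is the restriction of a linear differential operator.
\item \cite[Chapter IV]{Kolchin2} For a definable group $P$ of $\Pi$-type at most $m-1$, let $d(P)\in\mathbb N$ be its typical $\Pi$-dimension if the type is $m-1$, and $0$ otherwise. Then $d$ is additive in short exact sequences.
\item \cite[Chapter VIII]{Kolchin2} A $K$-definable group has a Lie algebra, which is a $K$-definable $\CC$-subspace of some $\U^n$ of the same $\Pi$-type, with a $K$-definable adjoint action. This construction is functorial and preserves embeddings, and $\Lie(P)=P$ for $P\leq\U^n$.
\end{enumerate}
\end{fact}

For a definable $P\leq\U^n$, let $\MM(P)$ be the set of definable homomorphisms $P\to\U$. It is a left module over the ring $\U[\Pi]$ of linear differential operators, generated by the coordinate functions. Let $R=\U[\partial_1,\dots,\partial_{m-1}]$, a noetherian domain. The derivatives of a generic $w\in W$ with respect to $\partial_1,\dots,\partial_{m-1}$ are algebraically independent, so we can identify $\MM(W)$ with $R$.

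\begin{lemma}\label{lem:W}
Every nontrivial definable quotient of $W$ has $\Pi$-type $m-1$. In particular $W$ is connected.
\end{lemma}

\begin{proof}
A proper definable subgroup of $W$ is killed by some nonzero $p\in R$. As $\theta$ runs over the monomials in $\partial_1,\dots,\partial_{m-1}$, the operators $\theta p$ are linearly independent. So for generic $w\in W$ the elements $\theta p(w)$ are algebraically independent.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $P\leq\U^N$ be the image of $W^n$ under a definable homomorphism. Any definable group acting faithfully and definably on $P$ by automorphisms is finite-dimensional.
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_n:W\to P$ be the components of the surjection. The map $g\mapsto(g\circ e_k)_k$ embeds $\MM(P)$ in $R^n$. Filter $R^n$ by order, so that symbols lie in $\U[\xi_1,\dots,\xi_{m-1}]^n$. Choose $g_1,\dots,g_\ell\in\MM(P)$, of orders $d_1,\dots,d_\ell$, whose symbols generate the graded module of $\MM(P)$. Every element of $\MM(P)$ of order at most $k$ can then be written as $\sum_j a_jg_j$ with $a_j\in R$ and $\ord a_j\leq k-d_j$.

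For $p=\sum_\theta p_\theta\theta\in R$, the following identity holds on $W$:
\begin{equation}\label{eq:box}
\square\circ p=\sum_\theta(\square p_\theta)\,\theta-2\sum_\theta\sum_{k\geq1}(\partial_kp_\theta)\,\partial_k\theta.
\end{equation}
So $\square$ raises orders by at most one. Hence $\square\circ g_i=\sum_ja_{ij}g_j$ for some $a_{ij}\in R$ with $\ord a_{ij}\leq d_i+1-d_j$.

A definable homomorphism $\phi:W\to P$ is determined by the operators $p_i=g_i\circ\phi\in R$, and these satisfy $\square\circ p_i=\sum_ja_{ij}p_j$. For $k\in\mathbb Z$, let $\EE_k$ be the group of those $\phi$ with $\ord p_i\leq d_i+k$ for all $i$. The coefficients of the $p_i$ make $\EE_k$ a definable subgroup of a power of $\U$. It is zero for $k\ll0$.

\medskip
\noindent{\bf Claim.} Each $\EE_k$ is finite-dimensional.

\begin{proof}[Proof of Claim]
It suffices to treat $S=\EE_k/\EE_{k-1}$. We identify $S$ with the group of tuples $(\bar p_i)_i$, where $\bar p_i\in\U[\xi]$ is the symbol of $p_i$ in degree $d_i+k$.

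First, $\MM(S)$ is finitely generated over $R$. By the descending chain condition on definable subgroups, evaluation at finitely many points of $W$ embeds $\EE_k$ in a power of $P$. So $\MM(\EE_k)$ is a quotient of a power of $\MM(P)$, and $\MM(S)$ is a submodule of $\MM(\EE_k)$. Now use that $R$ is noetherian.

Next, comparing symbols of degree $d_i+k+1$ by means of \eqref{eq:box} gives
$$-2\sum_{\nu\geq1}\xi_\nu\,\partial_\nu\bar p_i=\sum_j\bar a_{ij}\,\bar p_j .$$
Here $\partial_\nu$ acts on coefficients, and $\bar a_{ij}$ is the symbol of $a_{ij}$ in degree $d_i+1-d_j$. This is a first-order linear system in $\partial_1,\dots,\partial_{m-1}$ for the coefficients of the $\bar p_i$. Its principal symbol at $\eta\in\U^{m-1}$ is multiplication by the linear form $-2\sum_\nu\eta_\nu\xi_\nu$, which is injective for $\eta\neq0$.

Let $M_0\subseteq\MM(S)$ be the $R$-submodule generated by the coordinate functions, filtered by order. Its graded module is a quotient of the cokernel of the transposed principal symbol. That cokernel is a finitely generated $\U[\eta]$-module supported at the origin. Hence $\dim_\U M_0<\infty$.

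Finally, $\MM(S)$ is the increasing union of the $R$-submodules $M_0+\partial_0M_0+\dots+\partial_0^iM_0$, each finite-dimensional over $\U$. Being finitely generated, it equals one of them. So $S$ is finite-dimensional.
\end{proof}

Now suppose a definable group acts as in the statement. By saturation there is a single $k$ with $h\circ e_i\in\EE_k$ for all group elements $h$ and all $i$. The map $h\mapsto(h\circ e_i)_i$ is then a definable injection into $\EE_k^n$.
\end{proof}

\begin{lemma}\label{lem:rep}
Let $H'$ be a $K$-definable group of $\Pi$-type less than $m$, and let $\iota:H\to H'$ be a $K$-definable embedding. There are a $K$-definable homomorphism $\rho:H'\to GL_n(\U)$ and matrices $B_\partial\in M_n(K)$ such that
$$\partial(\rho(h))=[B_\partial,\rho(h)]\qquad\text{for all }h\in H',\ \partial\in\Pi,$$
and such that $\rho\circ\iota$ is trivial on $W^2$ but not on $SL_2(\CC)$.
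\end{lemma}

\begin{proof}
The differential of $\iota$ embeds $W^2$ in $\Lie(H')$, equivariantly for $SL_2(\CC)$. Let $P$ be the sum of all translates of the image under the adjoint action of $H'$. It is a sum of copies of $W$. If adding one copy enlarges a finite subsum, then it increases $d$, by Lemma~\ref{lem:W} and Fact~\ref{fact:linear}(2). Since $d$ is bounded by $d(\Lie H')$, the group $P$ is a finite sum. So it is definable, and by invariance it is $K$-definable.

Let $\bar H$ be the quotient of $H'$ that acts faithfully on $P$. It is finite-dimensional by Proposition~\ref{prop:rigid}. The group $SL_2(\CC)$ embeds in $\bar H$, while $W^2$ has trivial image by Lemma~\ref{lem:W}. The finite-dimensional $\CC$-space $\Lie(\bar H)$ is $K$-definably isomorphic to the solution space of an integrable system $\partial v=B_\partial v$ over $K$. Let $\rho$ be the action of $H'$ on this space through the adjoint representation of $\bar H$, extended $\U$-linearly. Each $\rho(h)$ maps solutions to solutions, which gives the displayed identity. The group $SL_2(\CC)$ acts nontrivially because $\Lie(\bar H)$ contains its Lie algebra.
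\end{proof}

We realize $H$ as a Galois group by the generic construction of \cite[Proposition 4.1]{Pillay1} and \cite[Proposition 2.8]{LS}. Let $k\subset\U$ be a small differentially closed field. Let $b$ be a $\Pi$-generic point over $k$ of the algebraic group $\mathbb G_a^2\rtimes SL_2$. Let $K_0$ be the differential field generated over $k$ by a code of the coset $bH$, and put
$$K=K_0^{\alg},\qquad L=K\l b\r.$$
Let $M$ be a differential closure of $k\l b\r$, so that $L\subseteq M$.

\begin{lemma}\label{lem:generic}
Every element of $M$ that is differentially algebraic over $k$ lies in $k$. The extension $L/K$ is $H$-strongly normal, with Galois group $H$ and $Q=bH$.
\end{lemma}

\begin{proof}
The field $k\l b\r$ is generated by five differentially independent elements. They remain independent over $k\l x\r$ for any tuple $x$ that is differentially algebraic over $k$. So $b$ is generic over $k\l x\r$, and $x$ is independent from $b$ over the model $k$. If moreover $x\in M$, then the formula isolating $\tp(x/k\l b\r)$ has a solution in $k$, and so $x\in k$.

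For $h\in H$ the point $b$ is generic over $k\l h\r$, so $bh$ is generic over $k$. An automorphism over $k$ sending $b$ to $bh$ preserves $bH$, and so fixes $K_0$. Hence $bH$ is the set of realizations of $\tp(b/K_0)$. Since $H(M)=H(k)$, we have $M\cap K_0\l H\r=K_0$ and $M\cap K\l H\r=K$. Thus $k\l b\r/K_0$ is $H$-strongly normal with Galois group $H$. As $H$ is connected, this extension is regular. Therefore $bH$ is also the set of realizations of $\tp(b/K)$.
\end{proof}

\begin{theorem}\label{thm:heat}
Let $\DD\cup\D$ be a partition of a basis of the $K^\Pi$-span of $\Pi$, with $\DD\neq\emptyset$. Then $L/K$ is not the Galois extension for a log-differential equation on any $\DD/\D$-group over $K$.
\end{theorem}

\begin{proof}
Suppose it is the Galois extension for such an equation on $(G',t')$. Since $H(M)=H(K)$, Lemmas~\ref{lem:constants}(3) and~\ref{lem:log} give a $K$-definable embedding $\iota:H\to G'^\#$ and a $K$-definable equivariant map $f:Q\to G'$. By \eqref{eq:sharpfield}, $G'^\#$ has $\Pi$-type less than $m$. It is not finite-dimensional, so we can choose $\delta\in\D$.

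Take $\rho$ from Lemma~\ref{lem:rep}, with $H'=G'^\#$. Let $B\in M_n(K)$ be the linear combination of the $B_\partial$ that corresponds to $\delta$. By Lemma~\ref{lem:graph}(2), $\rho$ extends to a $\D$-homomorphism $\rho:G'\to GL_n$ over $K$. As $G'^\#$ is $\D$-dense and $\delta\in\D$,
\begin{equation}\label{eq:lax}
\delta(\rho(g))=[B,\rho(g)]\qquad\text{for all }g\in G'.
\end{equation}
By the same lemma, applied with no parametric derivations, the restriction of $\rho\circ\iota$ to $SL_2(\CC)$ extends to a nontrivial algebraic representation $\varrho:SL_2\to GL_n$ over $K$.

Let $\pi:\mathbb G_a^2\rtimes SL_2\to SL_2$ be the projection, and put $Y=\pi(b)$. The function $\rho(f(q))\,\varrho(\pi q)^{-1}$ on $Q$ is $H$-invariant. So it is constant, with value $p\in GL_n(K)$. Thus the matrix $c=p\,\varrho(Y)$ equals $\rho(f(b))$, and \eqref{eq:lax} gives $\delta c=[B,c]$.

We now use ordinary Picard-Vessiot theory for $\delta$ \cite[Chapter 1]{PuSi}. By Lemma~\ref{lem:generic}, the $\delta$-constants of both $K$ and $L$ form the algebraically closed field $k^\delta$. The matrix $\delta Y\cdot Y^{-1}$ is $\Aut(\U/K)$-invariant, so $K(Y)/K$ is a Picard-Vessiot extension. The conjugates of $Y$ over $K$ form the Zariski dense subset $Y\cdot SL_2(\CC)$ of $SL_2$. So the extension has transcendence degree $3$, and its Galois group is $SL_2(k^\delta)$.

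Let $K(Y,U)$ be a Picard-Vessiot extension of $K(Y)$ for $\delta U=BU$, with fundamental matrix $U$. It is also a Picard-Vessiot extension of $K$. Its Galois group $\mathcal G$ over $K$ consists of pairs $(y,u)$ acting by $Y\mapsto Yy$ and $U\mapsto Uu$, and $\mathcal G$ projects onto $SL_2(k^\delta)$.

Put $c_0=U^{-1}cU$ and $\varrho_0=U^{-1}\varrho\, U$. By \eqref{eq:lax}, the matrix $c_0$ and the matrices $\varrho_0(z)$ for $z\in SL_2(\mathbb Q)$ are $\delta$-constant. In particular, by Zariski density, the representation $\varrho_0$ is defined over $k^\delta$. Every $(y,u)\in\mathcal G$ fixes these constant matrices, so
$$\varrho_0(z)=u^{-1}\varrho_0(z)\,u,\qquad c_0=u^{-1}c_0\,\varrho_0(y)\,u.$$
Differentiate these identities, writing $\varrho_0'$ for the differential of $\varrho_0$. For $(\eta,v)\in\Lie(\mathcal G)$ we find that $v$ commutes with $\varrho_0'(\mathfrak{sl}_2)$, and that
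$$c_0^{-1}v\,c_0=\varrho_0'(\eta)+v.$$
Taking traces of squares gives $\tr(\varrho_0'(\eta)^2)+2\tr(\varrho_0'(\eta)v)=0$. The second term vanishes, because $\mathfrak{sl}_2$ is spanned by commutators and $\tr([x,x']v)=\tr(x[x',v])$. Therefore $\tr(\varrho_0'(\eta)^2)=0$ for all $\eta\in\mathfrak{sl}_2$. For $\eta=\operatorname{diag}(1,-1)$ this trace is the sum of the squares of the weights of $\varrho_0$. So $\varrho_0$ is trivial, a contradiction.
\end{proof}

\section{The main result}\label{sec:main}

We now prove the two theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) If $L/K$ is the Galois extension for a $\DD/\D$-torsor, then $\D$ bounds its $\Pi$-type by \eqref{eq:sharpfield}. Conversely, suppose $\D$ bounds the $\Pi$-type. For $h\in H$ we have $K\l h\r\subseteq K\l b,bh\r$, and the larger field is finitely $\D$-generated over $K$. Subextensions inherit finite generation \cite[\S II.11]{Kolchin1}. So Proposition~\ref{prop:Dtorsor} lets us identify $(Q,H)$ with $(V^\#,G^\#)$ for a $\DD/\D$-torsor over $K$. Then $L$ is a Galois extension for $(V,s)$. It is the $\Pi$-function field of $V^\#$, because every point of $V^\#$ realizes $\tp(b/K)$.

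Since $\tp(b/K)$ is isolated, its $\Pi$-type is less than $m$. By Kolchin's theorem (\cite[\S II.13]{Kolchin1}, see \cite[Fact 3.1]{LSM}), after a $GL_m(\mathbb Q)$-transformation some $\D\subseteq\Pi$ witnesses the $\Pi$-type. This $\D$ is then a proper subset.

If $v\in V(K)$, define $f:Q\to G$ by $v\cdot f(q)=q$. Lemma~\ref{lem:log} then gives a log-differential equation on $(G,t)$. Conversely, such an equation gives $\iota:H\to H$ and $f:Q\to G$ as in that lemma. The definable embedding $\iota$ preserves Morley rank and degree, so it is onto. By Lemma~\ref{lem:graph}(2), $\iota^{-1}$ extends to an endomorphism $\kappa$ of $G$ over $K$. The point $q\cdot\kappa(f(q))^{-1}$ of $V$ does not depend on $q\in Q$, so it is a $K$-point.

\medskip
(2) The first assertion is Proposition~\ref{prop:weil}. If $L/K$ has finite transcendence degree, then it is finitely generated as a field extension, so we may take $\D=\emptyset$. Then $V$ is an algebraic variety and has a point in $K^{\alg}$.

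\medskip
(3) (a)$\Rightarrow$(b). Let the equation be on $(G',t')$. We may take $H$ to be the Galois group relative to $G'^\#$, so that Lemma~\ref{lem:log} provides $\iota$ and $f$. Every component of $G'$ contains a $\#$-point. Hence the image of $f(b)$ in $G'/G'^0$ is rational over $L\cap K\l G'^\#\r=K$. All the conjugates $f(b)\iota(h)$ therefore lie in one component. So $\iota$ embeds $H$ in the connected finite-dimensional group $(G'^0)^\#$.

(b)$\Rightarrow$(c). Let $H\leq H'$ with $H'$ connected and finite-dimensional. Proposition~\ref{prop:Dtorsor}, applied over a field of definition of $H'$, and Fact~\ref{fact:Dgroups}(3) show that $H'/Z(H')$ is $\CC$-linear. The group $H/Z(H)$ is a definable quotient of a definable subgroup of it, so it is $\CC$-linear too.

(c)$\Rightarrow$(a). Take $(V,s)\circlearrowright(G,t)$ from (1), with $\D=\emptyset$. We have $(G/Z(G))^\#\cong H/Z(H)$, so $G/Z(G)$ is locally finite by Lemma~\ref{lem:locfin}(1). Apply Theorem~\ref{thm:embedding} to the class of $V$, obtaining $j:G\to G'$ with $G'$ connected. The torsor $V\times^GG'$ is trivial, so there is a $K$-morphism $f:V\to G'$ with $f(vg)=f(v)j(g)$. By \eqref{star},
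$$L\cap K\l H,G'^\#\r\subseteq L\cap K\l H,\CC\r=K.$$
Lemma~\ref{lem:log}, applied to the restrictions of $j$ and $f$, gives (a).

\medskip
(4) The Galois group $H$ relative to $\U^\DD$ is a connected $\D$-algebraic group over $K^\DD$ in the differentially closed field $(\U^\DD,\D)$; see \cite[Example 2.6]{LS}. By Fact~\ref{fact:groups}(2), $H\leq\GG(\U^\DD)$ for a connected algebraic group $\GG$ over $K^\DD$. By Fact~\ref{fact:groups}(3), $\mathbf V=Q\times^H\GG$ is an algebraic torsor over $K$.

Give $\GG$ the zero section. The group $\GG/Z(\GG)$ is affine with the zero section, hence locally finite. Apply Theorem~\ref{thm:embedding} to the class of $\mathbf V$, in the differentially closed reduct $(\U,\DD)$. We obtain a connected algebraic group $\GG'$ and an embedding $\GG\to\GG'$, both over $K^\DD$, together with an equivariant $K$-morphism $\mathbf V\to\GG'$. With the zero section, $\GG'$ is a $\DD/\D$-group whose $\#$-points are $\GG'(\U^\DD)$. Since $L\cap K\l\U^\DD\r=K$, Lemma~\ref{lem:log} applies.
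\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Part (2) is Lemma~\ref{lem:generic} together with Theorem~\ref{thm:heat}.

For (1), let $E$ be an elliptic curve over $\mathbb C$ with Weierstrass function $\wp$. Put
$$K=\mathbb C(x),\qquad L=\mathbb C(z,\wp(z),\wp'(z)),\qquad z^2=x,$$
with derivation $d/dx$. The constants of $L$ are $\mathbb C$. The point $a=(\wp(z),\wp'(z))$ of $E$ has logarithmic derivative $1/(2z)$ and is transcendental over $\mathbb C(z)$. So $L/\mathbb C(z)$ is strongly normal with Galois group $E(\CC)$. Moreover $(z,a)\mapsto(-z,-a)$ is an automorphism of $L/K$. Hence the conjugates of $(z,a)$ over $K$ are exactly the pairs $(\epsilon z,\epsilon a+c)$ with $\epsilon=\pm1$ and $c\in E(\CC)$.

Thus $L/K$ is strongly normal with Galois group $H=E(\CC)\rtimes\{\pm1\}$. Its centre is $E[2]$. So $H/Z(H)$ contains an elliptic curve and is not $\CC$-linear. As $K^\Pi=\mathbb C$, the group $H$ gains no points in a differential closure of $K$. By Lemmas~\ref{lem:constants}(3) and~\ref{lem:log}, any log-differential equation with Galois extension $L$ would have Galois group $H$. Theorem~\ref{thm:main}(3) rules this out.
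\end{proof}

\end{document}
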